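\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{EXACT NOISE THRESHOLD BETWEEN THE QUANTUM AND THE CLASSICAL MALUS' LAW}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Malus' Law for a spin $s$ contains a quasi-distribution that can be negative. We find, for every $s$, the exact time of isotropic rotational diffusion after which it becomes a true probability distribution for all initial states, including entangled states of any number of spins. This time is the largest zero of a truncated Jacobi theta series and is asymptotic to $\pi/4s$. No hidden-direction model with Malus transmission that respects mixtures exists earlier. We also obtain the exact entanglement-breaking time of the diffusion for every $s$, by proving that the diffused singlet is separable if and only if its partial transpose is positive. A classical limit that is uniform over all states follows.
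\end{abstract}

\maketitle

\section{Introduction}

A polarizer set at an angle $\alpha$ to the polarization of a light beam transmits the fraction $\cos^2\alpha$ of its intensity. For a mixture of polarizations, this fraction is averaged with a probability distribution. W\'odkiewicz \cite{kw} observed that a spin $s$ obeys a law of the same form. A Stern-Gerlach apparatus along $\Omega'$ finds the largest spin projection with probability
\begin{equation}\label{malus}
p(\Omega')=\int d\Omega\,P(\Omega)\cos^{4s}\frac{\alpha}{2},
\end{equation}
where $\alpha$ is the angle between $\Omega$ and $\Omega'$. The analogy is incomplete, because $P$ must be allowed negative values. Taking $s$ large does not remove them: as we shall see, the necessary negativity can grow exponentially with $s$.

This paper determines how much directional noise makes Eq.~(\ref{malus}) an exactly classical law. The noise is isotropic rotational diffusion, and the threshold is found exactly for every spin. It corresponds to a root-mean-square deflection of only about $\sqrt{\pi/s}$. The same analysis gives the exact time at which the noise destroys all entanglement between the spin and any other system.

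In flat phase space, diffusion is known to make $P$ positive after a finite time \cite{diosi}. For spins the diffusion equation has been solved \cite{rivas}, but we know of no exact threshold for general $s$. Denis and Martin \cite{denis} studied the loss of nonclassicality numerically for families of states, and considered the time needed to reach the ball of absolutely classical states of Ref.~\cite{ball}. That ball is exponentially small, so the guarantee it gives for all states requires a time that grows linearly with $s$. Brody, Graefe and Melanathuru \cite{brody} recently gave estimates of the times at which spin quasi-distributions become positive. General bounds on entanglement-breaking times are found in Refs.~\cite{hanson,bardet}. For rotationally invariant states of two equal spins, a positive partial transpose implies separability when $s\le1$ \cite{vw}. Breuer \cite{breuer} showed that this fails for $s=3/2$ and solved that case. For $s\le3/2$ our separability result can be read off from these two works.

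\section{Quantum Malus' Law with noise}

A spin subjected to isotropic Brownian rotations evolves according to
\begin{equation}\label{master}
\frac{d\rho}{dt}=-\sum_{i=x,y,z}[S_i,[S_i,\rho]].
\end{equation}
The solution $\Phi_t(\rho)$ is obtained by multiplying the multipole components of rank $L$ by $e^{-tL(L+1)}$ \cite{rivas,denis}. We write
\[
n=2s,\qquad N=2s+1,\qquad q=e^{-2t},\qquad c_L=(2L+1)e^{-tL(L+1)} .
\]

For spin $\frac12$ with initial Bloch vector $\vec r$, Eq.~(\ref{malus}) holds with $P=(1+3q\,\vec r\cdot\Omega)/4\pi$, where $\Omega$ is regarded as a unit vector. If both members of a singlet diffuse, the joint distribution is $(1-9q^2\,\Omega_a\cdot\Omega_b)/(4\pi)^2$. All these functions are nonnegative exactly when $t\ge\frac12\ln3$.

For an arbitrary spin, let $|j\rangle$, $0\le j\le n$, be the eigenvector of $S_z$ with eigenvalue $j-s$. Let $U_\Omega$ rotate the $z$ axis to $\Omega=(\theta,\phi)$. The coherent states $|\Omega\rangle=U_\Omega|n\rangle$ satisfy
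\[
|\langle\Omega|j\rangle|^2=\binom nj y^j(1-y)^{n-j},\qquad y=\cos^2\frac\theta2 .
\]
The projector $|n\rangle\langle n|$ has a nonzero component of every rank $L\le n$ \cite{arecchi}. Therefore the map ${\cal A}:f\mapsto\int d\Omega\,f(\Omega)|\Omega\rangle\langle\Omega|$ is a rank-preserving bijection from the span of the spherical harmonics of degree at most $n$ onto the operators. Moreover, Eq.~(\ref{malus}) holds for all $\Omega'$ if and only if the state equals ${\cal A}P$. States admitting a positive $P$ are the classical states of Ref.~\cite{giraud}.

To a real sequence $\delta=(\delta_0,\dots,\delta_n)$ we associate
\begin{equation}\label{phid}
\Delta(\Omega)=\sum_j\delta_j\,U_\Omega|j\rangle\langle j|U_\Omega^\dagger,\qquad
\Phi[\delta](\rho)=\int\frac{d\Omega}{4\pi}\,{\rm Tr}[\rho\Delta(\Omega)]\,|\Omega\rangle\langle\Omega| .
\end{equation}
This map commutes with rotations, so it multiplies rank $L$ by a number $\mu_L$. The map ${\cal A}^{-1}\Phi[\delta]{\cal A}$ is the convolution with $\langle\Omega'|\Delta(\Omega)|\Omega'\rangle/4\pi$. The addition theorem for the Legendre polynomials ${\cal P}_L$ then gives
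\begin{equation}\label{bern}
\sum_{j=0}^n\delta_j\binom nj y^j(1-y)^{n-j}=\sum_{L=0}^n(2L+1)\mu_L\,{\cal P}_L(2y-1).
\end{equation}
This is a one-to-one correspondence between $\delta$ and $\mu$. From now on $\delta=\delta(t)$ denotes the sequence with $(2L+1)\mu_L=c_L$. Thus $\Phi[\delta]=\Phi_t$, and the diffused state obeys Eq.~(\ref{malus}) with
\begin{equation}\label{P}
P_t(\Omega)=\frac1{4\pi}{\rm Tr}[\rho\,\Delta(\Omega)] .
\end{equation}
Evaluating Eq.~(\ref{bern}) and its derivative at $y=0$, and Eq.~(\ref{bern}) at $y=1$, gives
\begin{equation}\label{d01}
\delta_0=\sum_{L=0}^{2s}(-1)^Lc_L,\qquad
\delta_1=\sum_{L=0}^{2s}(-1)^Lc_L\Big[1-\frac{L(L+1)}{2s}\Big],\qquad
\delta_n=\sum_{L=0}^{2s}c_L .
\end{equation}
Put $\varepsilon=\delta_1+s\delta_0$, and define two times:
\begin{equation}\label{tau}
\begin{array}{lll}
s\text{ half-integer:}\quad&\tau_s=\text{the largest zero of }\delta_0(t),\quad&\tau_s'=\tau_s;\\[2pt]
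s\text{ integer:}&\tau_s=\text{the largest zero of }\delta_1(t),&\tau_s'=\text{the largest zero of }\varepsilon(t).
\end{array}
\end{equation}
The main result is that these zeros exist and that the following statements hold for every $s\ge\frac12$.

\medskip
\noindent{\bf (A)} {\it The function $P_t$ is nonnegative for every initial state if and only if $t\ge\tau_s$. If $K$ spins in an arbitrary joint state diffuse independently for such a time, then
\begin{equation}\label{joint}
p(\Omega_1',\dots,\Omega_K')=\int d\Omega_1\cdots d\Omega_K\,P(\Omega_1,\dots,\Omega_K)\prod_{i=1}^K\cos^{4s}\frac{\alpha_i}2
\end{equation}
with a true probability density $P$.}

\medskip
\noindent{\bf (B)} {\it For $t<\tau_s$ there is no rule that assigns a probability measure on the sphere to each initial state, maps mixtures to the corresponding mixtures, and reproduces Eq.~(\ref{malus}) for the diffused state.}

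\medskip
\noindent{\bf (C)} {\it Let one member of a spin-$s$ singlet diffuse for a time $t$. The following are equivalent: $t\ge\tau_s'$; the state has a positive partial transpose; the state is separable; $\Phi_t$ is entanglement breaking.}

\medskip
\noindent{\bf (D)} {\it The thresholds satisfy $0.73/(s+1)<\tau_s'\le\tau_s<2\pi/(8s+7)$. As $s\to\infty$,
\begin{equation}\label{asym}
\frac{\pi}{2\tau_s}=2s+\frac32+\frac{\ln 4s}{2\pi}+\frac{\ln(1+e^{-\pi})}{\pi}+o(1).
\end{equation}
For integer $s$, the expansion of $\pi/2\tau_s'$ has the additional term $(\ln3)/\pi$.}

\medskip
Since $P$ is not unique, a particular state may admit a positive distribution before $\tau_s$. We do not determine these individual times, but the order $1/s$ cannot be improved even state by state. Consider the cat state $|\chi\rangle=(|0\rangle+|n\rangle)/\sqrt2$. Its off-diagonal part has rank $n$, and $|\langle n|\Omega\rangle\langle\Omega|0\rangle|\le2^{-n}$. Every quasi-distribution of the diffused cat therefore obeys
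\begin{equation}
\int d\Omega\,|P|\ge2^{n-1}e^{-tn(n+1)} .
\end{equation}
The right side is exponentially large at $t=0$, and it exceeds one until a time asymptotic to $(\ln2)/2s$.

We now reduce (A)--(C) to inequalities among the $\delta_j$.

By Eq.~(\ref{P}), $P_t\ge0$ for all states exactly when all $\delta_j\ge0$. In that case Eq.~(\ref{joint}) holds with $P=(4\pi)^{-K}{\rm Tr}[\rho\,\Delta(\Omega_1)\otimes\cdots\otimes\Delta(\Omega_K)]\ge0$.

A rule of the kind described in (B) is given by a positive operator-valued measure $M$ such that $\Phi_t(\rho)=\int{\rm Tr}[\rho M(d\Omega)]\,|\Omega\rangle\langle\Omega|$. By rescaling each rank, one obtains a linear map $\Lambda_j$ that sends $|\Omega\rangle\langle\Omega|$ to $U_\Omega|j\rangle\langle j|U_\Omega^\dagger$ for every $\Omega$. Compute the trace of the superoperator $\Lambda_j\Phi_t$ once from Eq.~(\ref{phid}) and once from $M$. The result is
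\[
\delta_j=\int\langle j|U_\Omega^\dagger M(d\Omega)U_\Omega|j\rangle\ge0 .
\]
Hence (B) follows from (A).

The singlet is maximally entangled, so the last two conditions of (C) are equivalent \cite{hsr}. They imply the second \cite{peres}. Partial transposition is unitarily equivalent to partial time reversal \cite{breuer}. In terms of orthonormal multipole operators $T_{LM}$, the latter turns the diffused singlet into
\[
\Gamma_t=\frac1N\sum_{L,M}e^{-tL(L+1)}\,T_{LM}\otimes T_{LM}^\dagger .
\]
The singlet expectation of $T_{LM}\otimes T_{LM}^\dagger$ is $(-1)^L/N$. The states of total spin one are obtained by applying $S_i\otimes I$ to the singlet, and $\sum_iS_iT_{LM}S_i=[s(s+1)-L(L+1)/2]T_{LM}$. The eigenvalues of $\Gamma_t$ at total spin zero and one are therefore
\begin{equation}\label{pt}
\frac{\delta_0}{N^2}\qquad\text{and}\qquad\frac{\varepsilon}{(s+1)N^2}.
\end{equation}

For integer $s$ we need one more map of measure-and-prepare form. Following the averaging method of Refs.~\cite{vw,breuer}, take
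\[
{\cal C}(\rho)=2\int dU\,\langle\chi|U^\dagger\rho\,U|\chi\rangle\;U|\chi\rangle\langle\chi|U^\dagger ,
\]
where $dU$ is the normalized Haar measure on rotations. Averaging about the $z$ axis decouples the diagonal and off-diagonal parts of $|\chi\rangle\langle\chi|$. The diagonal part contributes $\Phi[(1,0,\dots,0,1)]$, since a rotation by $\pi$ exchanges $|0\rangle$ and $|n\rangle$. The off-diagonal part has rank $n$ and squared Hilbert-Schmidt norm $\frac12$, so it contributes $(2n+1)\mu_n=1$. By Eq.~(\ref{bern}), this corresponds to the sequence $(-1)^j\binom nj$. Consequently
\begin{equation}\label{split}
\Phi_t=\tfrac12\delta_0\,{\cal C}+\Phi[\tilde\delta],
\end{equation}
where
\[
\tilde\delta_0=0,\qquad\tilde\delta_1=\varepsilon,\qquad\tilde\delta_n=\delta_n-\delta_0>0,\qquad
\tilde\delta_j=\delta_j-\tfrac12(-1)^j\binom nj\delta_0\quad(2\le j<n).
\]
If $\delta_0$ and all $\tilde\delta_j$ are nonnegative, Eq.~(\ref{split}) shows that $\Phi_t$ is entanglement breaking.

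It now suffices to prove two facts.

\medskip
\noindent(i) The function $\delta_0$ (for half-integer $s$) or $\delta_1$ (for integer $s$) has a zero at which all $\delta_j\ge0$.

\noindent(ii) For integer $s$, the function $\varepsilon$ has a zero at which $\delta_0\ge0$ and all $\tilde\delta_j\ge0$.

\medskip
To see this, note that for $t'>0$ the map $\Phi_{t'}$ averages rotations with a continuous, strictly positive density. It is thus the sum of a completely positive map and a positive multiple of complete depolarization. Advancing the time by $t'$ applies $\Phi_{t'}$ to $\Delta$ and $\Phi_{t'}\otimes{\rm id}$ to $\Gamma$. So if either operator is positive semidefinite at some time, it is positive definite at all later times. A time at which it is semidefinite and singular is therefore its exact threshold, and is the largest zero of the vanishing eigenvalue. Entanglement breaking also persists at later times. Together with Eqs.~(\ref{pt}) and (\ref{split}), this gives (A) and (C).

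\section{Theta-function form of Malus' Law}

The right side of Eq.~(\ref{bern}) is the heat kernel of the sphere, truncated at degree $n$. Near the threshold its terms cancel almost completely at $y=0$. We therefore write it as the full kernel minus a tail, and estimate the two separately.

The full kernel is the entire function $\sum_{L\ge0}c_L{\cal P}_L(2y-1)=\sum_mw_my^m$. Put $y=v/(1+v)$, so that
\[
{\cal P}_L(2y-1)=(-1)^L(1+v)^{-L}B_L(-v),\qquad B_L(v)=\sum_i\binom Li^2v^i .
\]
Multiply Eq.~(\ref{bern}) by $(1+v)^n$ and take the coefficient of $v^j$, denoted $[v^j]$. This gives
\begin{equation}\label{GR}
\binom nj\delta_j=G_j+(-1)^{n+j}R_j,
\end{equation}
with
\[
G_j=\sum_{m=0}^j\binom{n-m}{j-m}w_m,\qquad
R_j=\sum_{r\ge0}(-1)^rc_{N+r}\,[v^j]\frac{B_{N+r}(v)}{(1-v)^{r+1}} .
\]

The coefficients $w_m$ have a product formula. With $y=\sin^2\psi$, one has
\[
{\cal P}_L(1-2y)={}_2F_1(-L,L+1;1;y),\qquad
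\frac{\sin(2L+1)\psi}{\sin\psi}=(2L+1)\,{}_2F_1(-L,L+1;\tfrac32;y).
\]
The coefficients of $y^m$ in the two hypergeometric series differ by the factor $\beta_m=(3/2)_m/m!$, which is independent of $L$ and increases with $m$. Jacobi's triple product \cite{ww} reads
\[
\sum_{L\ge0}(-1)^Lq^{L(L+1)/2}\frac{\sin(2L+1)\psi}{\sin\psi}=\prod_{k\ge1}(1-q^k)^3(1+x_ky),\qquad x_k=\frac1{\sinh^2kt}.
\]
Writing $e_m$ for the elementary symmetric functions, we obtain
\begin{equation}\label{prod}
w_0=\prod_{k\ge1}(1-q^k)^3,\qquad w_m=w_0\,\beta_m\,e_m(x_1,x_2,\dots).
\end{equation}
The positivity of the $w_m$ is familiar from population genetics \cite{tavare}, and reductions of spherical heat kernels to theta functions are used in Ref.~\cite{nss}. Here we need lower bounds that are sharp enough to dominate the tail.

Set $a=\pi/2t$. Jacobi's imaginary transformation \cite{ww} and the relation $w_1=dw_0/dt$ give
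\begin{align}
w_0&=(2a)^{3/2}e^{\pi/8a-\pi a/2}\prod_{k\ge1}(1-e^{-4\pi ka})^3,\label{w0}\\
\frac{w_1}{w_0}&=\frac32\sum_kx_k=a^2-\frac{3a}\pi+\frac14-24a^2\sum_{k\ge1}\frac k{e^{4\pi ka}-1}.\label{w1}
\end{align}
For $a\ge6$, the product in Eq.~(\ref{w0}) differs from one by less than $10^{-20}$. The last term of Eq.~(\ref{w1}) is also smaller than $10^{-20}$.

In the rest of this section $N\ge6$, and the time lies in the window
\begin{equation}\label{window}
a_0\le a\le a_1,\qquad a_0=N+\tfrac34,\qquad a_1=\frac{\pi(N+1)}{2.92}.
\end{equation}
We use the abbreviations
\[
\sigma=\frac{a^2}{a_0^2}\in\Big[1,\frac54\Big],\quad\gamma=\frac{13}{10},\quad b_m=\binom Nm^2,\quad
\bar G_j=\frac{G_j}{G_0},\quad\bar R_j=\frac{R_j}{R_0},\quad g=\frac{G_0}{R_0}.
\]

{\it The full kernel.} We show that, for $0\le j\le n$,
\begin{equation}\label{Gbound}
\bar G_j\ge\sum_{i=0}^j\sigma^{j-i}\binom{n-j+i}{i}\gamma^i\,b_{j-i}.
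\end{equation}
First take $a=a_0$. For $1\le k\le N$ put
\[
\psi_k=\frac{k\pi}{2N+2},\qquad\lambda=\frac{a_0^2}{(N+1)^2}\in(0.9,1),\qquad z_k=\lambda\Big(\cot^2\psi_k+\frac13\Big).
\]
The function $\sin^{-2}\psi-\sinh^{-2}\psi$ has nonnegative Taylor coefficients and constant term $2/3$. Since $kt=\psi_k/\sqrt\lambda$ and $\sinh$ is convex, it follows that $x_k\le\lambda\sinh^{-2}\psi_k\le z_k$.

Expanding $\sin(2N+2)\psi$ in powers of $\cot\psi$ shows that
\begin{equation}\label{cot}
e_m(\cot^2\psi_1,\dots,\cot^2\psi_N)=\frac1{2N+2}\binom{2N+2}{2m+1}=\frac1{\beta_m}\binom Nm\binom{N+\frac12}m .
\end{equation}
The case $m=1$ and Eq.~(\ref{w1}) give
\[
\frac32\sum_{k\le N}z_k=\frac{Na_0^2}{N+1}<a_0^2-a_0+\frac14<\frac32\sum_{k\ge1}x_k .
\]
Truncate the decreasing sequence $x$, reducing its last entry if necessary, so that its sum equals that of $z$. The truncated sequence is majorized by $z$, padded with zeros. Elementary symmetric functions of nonnegative variables are Schur concave \cite{mo}, and so $e_m(x)\ge e_m(z)$ for every $m$.

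Next we use
\[
\prod_{k\le N}(1+z_ky)=\sum_m\lambda^me_m(\cot^2\psi)\,y^m(1+\lambda y/3)^{N-m}.
\]
Because $\lambda(N+\frac12)\ge N$, Eq.~(\ref{cot}) implies $\beta_m\lambda^me_m(\cot^2\psi)\ge b_m$. Passing from $a_0$ to a larger $a$ multiplies each $x_k$ by at least $\sigma$, again by convexity of $\sinh$. Since $\beta_m$ increases and $\lambda/3>0.3$, Eq.~(\ref{prod}) yields
\[
\frac{w_l}{w_0}\ge[y^l]\sum_{m=0}^n\sigma^mb_m\,y^m(1+0.3y)^{n-m}.
\]
Each $G_j$ is a nonnegative combination of the $w_l$, and
$(1+v)^ny^m(1+0.3y)^{n-m}=v^m(1+\gamma v)^{n-m}$.
This proves Eq.~(\ref{Gbound}).

For $j=1$ we also need an upper bound. From $\bar G_1=n+w_1/w_0$ and Eq.~(\ref{w1}),
\begin{equation}\label{G1}
\bar G_1\le\sigma a_0^2+\frac N{20}-1\le\sigma N(N+2).
\end{equation}

{\it The tail.} We show that, for $1\le j\le n$,
\begin{equation}\label{Rbound}
\frac12b_j-\sum_{i=1}^j\gamma^ib_{j-i}<\bar R_j<b_j+\sum_{i=1}^j\gamma^ib_{j-i}.
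\end{equation}
In the window, $c_{L+1}/c_L\le\frac{15}{13}e^{-2.92}<\frac1{16}$ for all $L\ge N$. In particular $\frac{15}{16}c_N\le R_0\le c_N$. Pascal's rule shows that the coefficients of $B_{L+1}$ are at most those of $2(1+v)B_L$. Summing the resulting geometric series over even $r$ (upper sign) or odd $r$ (lower sign) gives
\[
\sum_r\frac{[2(1+v)]^r}{16^r(1-v)^{r+1}}=\frac4{7-9v}\pm\frac4{9-7v}=\sum_if_i^\pm v^i .
\]
Thus the terms of $R_j$ with even or odd $r$ have total modulus at most $c_N\sum_if_i^\pm b_{j-i}$, respectively. Here
\[
f_0^-=\tfrac8{63},\qquad\tfrac{16}{15}f_0^+<1.09,\qquad\tfrac{16}{15}f_i^\pm<1.16\,\gamma^{i-1}\quad(i\ge1).
\]
The term $r=0$ is at least $c_Nb_j$, and the lower bound in Eq.~(\ref{Rbound}) follows. If $j>N/2$, then $b_j\le b_{j-1}$, and the upper bound follows from $0.09+1.16<\gamma$.

If $j\le N/2$, split $(1-v)^{-r-1}$ into its constant term and the rest. The rest contributes at most $c_N\sum_{i\ge1}f_i^+b_{j-i}$ to $R_j$. For the constant term, put $X=(N+1)^2/(N+1-j)^2<4$. Then $1\le\binom{N+r}j^2/b_j\le X^r$, with equality on the right for $r=1$. Using $X^r-1\le(X-1)4^r/3$, we find
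\[
\sum_r(-1)^rc_{N+r}\binom{N+r}j^2-R_0b_j\le b_jc_{N+1}(X-1)\Big(-1+\sum_{r\ge2}\frac{4^r}{3\cdot16^{r-1}}\Big)<0,
\]
since the last sum equals $4/9$. This completes the proof of Eq.~(\ref{Rbound}).

Comparing Eqs.~(\ref{Gbound}) and (\ref{Rbound}) gives the central inequality
\begin{equation}\label{dom}
|\bar R_j|<\bar G_j\qquad(1\le j\le n).
\end{equation}
For $j=1$, the coefficient multiplying $(-1)^rc_{N+r}$ in $R_1$ is $N^2+1+r(2N+r+1)$. The alternating-series bound and $c_{N+1}\le R_0/15$ then give
\begin{equation}\label{R1}
\bar R_1\ge N^2+1-\frac{2N+2}{15}.
\end{equation}

{\it The ratio $g$.} Put $\nu=N+\frac12$ and $u=a-\nu$. By Eq.~(\ref{w0}),
\begin{equation}\label{h}
h\le g\le\frac{16}{15}h,\qquad
h=\frac{w_0}{c_N}=\frac a\nu\sqrt{2a}\;e^{-\pi u(1-u/2a)}\prod_{k\ge1}(1-e^{-4\pi ka})^3 .
\end{equation}
Three values are needed:
\begin{equation}\label{gvals}
g>1\ \text{ at }a=a_0,\qquad
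g>\tfrac25\ \text{ at }a=N+\tfrac54\ \ (N\ge7),\qquad
g<\tfrac14\ \text{ at }a=a_1 .
\end{equation}
For the first two, the prefactor $(a/\nu)\sqrt{2a}$ increases with $N$, and it is enough to note that $\sqrt{13.5}\,e^{-\pi/4}>1.6$ and $1.1\sqrt{16.5}\,e^{-3\pi/4}>0.42$. At $a=a_1$ one has $a/\nu<1.16$, $u/a<0.14$ and $u>0.5+0.0758(N+1)$. These give $h<0.4\sqrt{N+1}\,e^{-0.22(N+1)}<0.23$, which proves the third.

\section{Transition to the classical Malus' Law}

We can now prove (i) and (ii).

{\it Half-integer $s\ge5/2$.} Here $\delta_0=R_0(g-1)$. By Eq.~(\ref{gvals}), it vanishes at a point inside the window. At that point $g=1$, so $\binom nj\delta_j=R_0(\bar G_j\pm\bar R_j)$. This is positive for every $j\ge1$ by Eq.~(\ref{dom}), which proves (i).

{\it Integer $s\ge3$.} Now $N\ge7$ is odd, and $\delta_0=R_0(g+1)>0$ throughout the window. Furthermore $n\delta_1=R_0(g\bar G_1-\bar R_1)$, and $\varepsilon$ has the sign of $g-g_*$, where
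\[
g_*=\frac{\bar R_1-n^2/2}{\bar G_1+n^2/2}.
\]
Equations (\ref{G1}) and (\ref{R1}) give
\begin{equation}\label{gstar}
\sigma g_*\ge\frac{N^2/2+13N/15+11/30}{a_0^2+(n^2/2+N/20-1)/\sigma}>\frac13 .
\end{equation}
If $a\ge N+\frac54$, then $\sigma\ge1+1/(N+1)$, and the denominator in Eq.~(\ref{gstar}) is at most $3N^2/2+N/20+33/16$. In the same range, Eqs.~(\ref{Gbound}) and (\ref{Rbound}) give $\bar G_1\ge N^2+2.3n$ and $\bar R_1<N^2+1.3$. For $N\ge7$ these estimates imply
\begin{equation}\label{gstar2}
\sigma g_*\ge\frac13+\frac1{2N},\qquad g_*<\frac25\qquad\Big(a\ge N+\frac54\Big).
\end{equation}

At $a=a_1$ we have $\sigma g<\frac5{16}$, so $\delta_1<\varepsilon<0$. At $a=a_0$ we have $\delta_1>0$, and at $a=N+\frac54$ we have $\varepsilon>0$. Thus $\delta_1$ has a zero in $(a_0,a_1)$, and $\varepsilon$ has a zero in $(N+\frac54,a_1)$.

At either zero $\varepsilon\ge0$. Hence $\eta:=\sigma g\ge\frac13$ and $g\ge\frac4{15}$. For $2\le j\le n-1$ and $1\le i\le j$, it follows that
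\begin{equation}\label{absorb}
g\,\sigma^{j-i}\binom{n-j+i}i\ge1,
\end{equation}
except possibly when $i=1$ and $j=n-1$. Indeed, in all other cases the binomial coefficient is at least $3$, and it is at least $6$ when $i=j$.

For even $j$ with $2\le j\le n-2$, Eqs.~(\ref{Gbound}), (\ref{Rbound}) and (\ref{absorb}) give
\[
\binom nj\delta_j>R_0\Big(g+\frac12\Big)b_j>\frac12\binom nj^2\delta_0 .
\]
So both $\delta_j$ and $\tilde\delta_j$ are positive.

For odd $j$ with $3\le j\le n-1$, put $k=N-j$, an even number. Since $b_{j-1}=b_j\,j^2/(k+1)^2$, the same three equations give
\begin{equation}\label{F}
\frac{\binom nj\delta_j}{R_0b_j}\ge F:=\eta\sigma^{j-1}-1+\gamma\,(\eta\sigma^{j-2}k-1)\frac{j^2}{(k+1)^2}.
\end{equation}
At the zero of $\delta_1$ one has $g=\bar R_1/\bar G_1$. By Eqs.~(\ref{G1}) and (\ref{R1}),
\[
1-\eta\le\frac{32}{15(N+2)}<\frac14 .
\]
The last term of $F$ then exceeds $0.6$ if $k=2$, and exceeds $4/(k+1)$ if $k\ge4$. In both cases $F>0$. This proves (i).

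At the zero of $\varepsilon$ one has $\eta\ge\frac13+\frac1{2N}$ and $\sigma\ge1+\frac1{N+1}$. To obtain $\tilde\delta_j>0$, it suffices to show that
\[
\tilde F:=F+(1+\eta/\sigma)\,\xi>0,\qquad\xi=\frac{k^2}{2N^2}.
\]
If $k=2$, then $j=N-2\ge5$, and Bernoulli's inequality gives
\[
\eta\sigma^{j-2}\ge\frac{(2N+3)(2N-3)}{6N(N+1)}\ge\frac59,\qquad
\eta\sigma^{j-1}\ge\frac{(2N+3)(2N-2)}{6N(N+1)}\ge\frac35 .
\]
Therefore $F\ge-\frac25+\frac{25}{81}\gamma>0$.

If $k\ge4$, use $\sigma^{j-1}+\xi/\sigma\ge1+\xi+\frac32(\sigma-1)$ to get
\[
\eta\sigma^{j-1}-1+(1+\eta/\sigma)\xi\ge\frac1N-\frac{2j}{3N}\Big(1+\frac kN\Big).
\]
Also $\eta\sigma\ge\frac13+\frac5{6N}$ and $N\ge k+3$, so $\eta\sigma^{j-2}k-1\ge(k^2+\frac52k-9)/3N$. Together these give
\[
\frac{3N}j\tilde F\ge\gamma jZ+\frac3j-2-\frac{2k}N,\qquad Z=\frac{k^2+\frac52k-9}{(k+1)^2}.
\]
Here $Z=\frac{17}{25}$ for $k=4$, and $Z\ge\frac67$ for $k\ge6$. If $j\ge5$ or $k\ge6$, then $\gamma jZ+3/j>4$, and the right side is positive. In the remaining case $j=3$, $k=4$, it exceeds $\frac12$. This proves (ii).

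{\it Spins $s\le2$.} The case $s=\frac12$ has $\delta_0=1-3q$ and $\delta_1=1+3q$. For $s=1$,
\[
\delta_0=1-3q+5q^3>0,\qquad\delta_1=1-10q^3,\qquad\varepsilon=2-3q-5q^3,
\]
and (i) and (ii) are immediate. For $s=\frac32$,
\[
\delta_0=1-3q+5q^3-7q^6,\qquad\delta_{1,2}=1-5q^3\mp(q-21q^6).
\]
On the interval $0.52\le q\le0.53$, the function $\delta_0$ changes sign, while $\delta_1,\delta_2>0.1$. For $s=2$,
\begin{gather*}
\delta_{1,3}=1-\tfrac52q^3-36q^{10}\mp(\tfrac32q-14q^6),\qquad\delta_2=1-5q^3+54q^{10},\\
\varepsilon=\tfrac32(2-5q+5q^3-12q^{10}),\qquad\delta_0=w_0+11q^{15}-13q^{21}+\cdots .
\end{gather*}
On the interval $0.59\le q\le0.61$, termwise bounds give $\delta_2>0.14$ and $\delta_3>0.3$, and
\[
0<\delta_0<(1-q)^3(1-q^2)^3+11q^{15}<0.03 .
\]
Hence $\tilde\delta_2$ and $\tilde\delta_3$ are positive there. Finally $\delta_1<\varepsilon$, with $\delta_1>0$ at $q=0.59$ and $\varepsilon<0$ at $q=0.61$. So both functions vanish in the interval.

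This establishes (A), (B) and (C) for every spin. The inequality $\tau_s'\le\tau_s$ holds because $\Phi_{\tau_s}$ is of measure-and-prepare form. The other two inequalities in (D) restate the window (\ref{window}) for $s\ge\frac52$, and follow from the formulas just given for $s\le2$.

{\it The limit $s\to\infty$.} At both thresholds $\frac4{15}\le g\le1$, so Eq.~(\ref{h}) forces $u=O(\ln N)$. Consequently $\sigma$, $a/\nu$, $\bar G_1/N^2$ and $\bar R_1/N^2$ all tend to one. It follows that $g\to1$ at $\tau_s$, and that $g\to\frac13$ at $\tau_s'$ for integer $s$. Moreover $c_{N+r}/c_N\to e^{-\pi r}$, and dominated convergence gives $c_N/R_0\to1+e^{-\pi}$. Equation (\ref{h}) becomes
\[
g=(1+e^{-\pi})\sqrt{2N}\,e^{-\pi u}\,[1+o(1)].
\]
Solving for $u$ proves Eq.~(\ref{asym}) and the rest of (D).

These results give a precise meaning to the classical distribution anticipated in Ref.~\cite{kw}. Let $Q=N\langle\Omega|\rho|\Omega\rangle/4\pi$ be the Husimi density of the undisturbed state. The Husimi density of the diffused state can be obtained in two ways. One is to smooth $Q$ with the heat kernel, for which the mean of $\cos\alpha$ is $e^{-2t}$. The other is to smooth $P_t$ with the normalized Malus kernel, for which the mean of $\cos\alpha$ is $s/(s+1)$. At $t=\tau_s<\pi/4s$, both $Q$ and $P_t$ are probability densities. The Cauchy-Schwarz inequality then gives, for every $f$ with $|f(\Omega)-f(\Omega')|\le|\Omega-\Omega'|$,
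\begin{equation}
\Big|\int d\Omega\,f\,(P_{\tau_s}-Q)\Big|\le\sqrt{\frac2{s+1}}+2\sqrt{\tau_s}<\frac{\sqrt2+\sqrt\pi}{\sqrt s}.
\end{equation}
The bound is independent of the state. Whenever the Husimi densities of a sequence of states converge weakly to a classical distribution $P_{cl}$, the densities $P_{\tau_s}$ converge to the same limit. Each of them is nonnegative, and reproduces the Malus probabilities of the diffused state exactly at finite $s$.

\end{document}
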